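\documentclass[11pt,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Mm}{\mathcal{M}^{-}_{\lambda,\Lambda}}
\DeclareMathOperator{\trace}{trace}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[An elementary proof of polynomial decay in $W^{2,\varepsilon}$ estimates]{An elementary proof of polynomial decay in $W^{2,\varepsilon}$ estimates for viscosity supersolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Le's theorem that the exponent in the $W^{2,\varepsilon}$ estimate for viscosity supersolutions of uniformly elliptic equations is bounded below by a negative power of the ellipticity ratio. The proof consists of a quadratic test function, a comparison of volumes and a linear differential inequality. It uses no cube decomposition, convex envelope, inf-convolution, Aleksandrov theorem or area formula. It gives the estimate on the whole ball, with an exponent larger than Le's.
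\end{abstract}
\maketitle

\section{Introduction and statement of the results}

This paper gives an elementary proof of a theorem of Le \cite{Le}: the exponent $\e$ in the $W^{2,\e}$ estimate for viscosity supersolutions decays no faster than a power of the ellipticity ratio $\kappa=\Lambda/\lambda$.

Estimates of this type go back to Lin \cite{Lin} and Evans \cite{E}; for viscosity solutions, see Caffarelli and Cabr\'e \cite{CC}. The size of $\e$ matters because of the partial regularity theorem of Armstrong, Silvestre and Smart \cite{ASS}, in which the singular set has dimension at most $n-\e$. The classical proofs give an exponent that is exponentially small in $\kappa$. Le obtained $\e\geq c(n)\kappa^{-n-1}$ by combining the sliding paraboloids of Cabr\'e \cite{Cab} and Savin \cite{Sa} with a localizing barrier and the Calder\'on--Zygmund decomposition.

The simplest earlier proof known to us is that of Mooney \cite{M}, which gives $\e\geq c(n)\kappa^{1-n}$. He replaced the barrier and the decomposition by an iteration on envelopes of paraboloids. Building on his lemmas, Nascimento and Teixeira improved the constant $c(n)$ in \cite{NT1}, and in \cite{NT2} they proved that the optimal exponent in the plane is $2/(\kappa+1)$, as conjectured in \cite{ASS}. Each of \cite{Le, M, NT1, NT2} regularizes the supersolution by inf-convolution, differentiates it twice by Aleksandrov's theorem, applies the area formula, and passes to the limit.

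We now fix notation. Let $n\geq 2$ and $0<\lambda\leq\Lambda$. We write $B_r(x)\subset\R^n$ for the open ball with center $x$ and radius $r$, $B_r$ for $B_r(0)$, $|E|$ for the Lebesgue outer measure of $E$, and $I_n$ for the identity matrix. If $M$ is a symmetric matrix with eigenvalues $\mu_i$, then
$$\Mm(M):=\lambda\sum_{\mu_i>0}\mu_i+\Lambda\sum_{\mu_i<0}\mu_i.$$
For a continuous function $u$, the inequality $\Mm(D^2u)\leq 0$ means that $\Mm(D^2\varphi(x))\leq 0$ whenever $\varphi$ is $C^2$ and $u-\varphi$ has a local minimum at $x$.

\begin{defn}
Let $u\in C(B_1)$ and $a\geq 0$. The \emph{contact set} $G_a=G_a^-(u,B_1)$ consists of the points $x\in B_1$ for which some $p\in\R^n$, called a \emph{slope} at $x$, satisfies
\begin{equation}\label{touch}
u(z)\geq u(x)+p\cdot(z-x)-\frac a2|z-x|^2\quad\text{for all } z\in B_1.
\end{equation}
We put $A_a^-(u,B_1):=B_1\setminus G_a$ and $\Theta(x):=\inf\{a\geq 0: x\in G_a\}\in[0,\infty]$.
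\end{defn}

Here is the main result.

\begin{thm}\label{main}
Let $u\in C(B_1)$ be bounded and satisfy $\Mm(D^2u)\leq 0$ in $B_1$. Then
\begin{equation}\label{decay}
|A_t^-(u,B_1)|\leq (2n+1)\,|B_1|\left(\frac{\sup_{B_1}|u|}{t}\right)^{\e}\quad\text{for all } t>0,
\end{equation}
where
$$\e=\left(\frac{\lambda}{\lambda+(n-1)\Lambda}\right)^n\geq n^{-n}\kappa^{-n}.$$
\end{thm}

This contains the main theorem of \cite[Theorem 1.4]{Le}, which bounds $|A_t^-(u,B_1)\cap B_{1/2}|$ by $Ct^{-\e}$ for $t>t_0\sup_{B_1}|u|$, with $C,t_0,\e$ depending on $n,\lambda,\Lambda$ and
$$\e>\left(\frac{\lambda}{\lambda+(n-1)\Lambda}\right)^n\left(\frac{1}{4\sqrt n}\right)^n\frac{1}{\log\left[10^5n^3(36n)^{\max\{1,(n-1)\kappa-1\}}\right]}.$$
Indeed, the last two factors are less than $1$. As noted in \cite[Remark 2.3]{M}, the bound $Ct^{-\e}$ has to be read under the normalization $\sup_{B_1}|u|\leq 1$, since multiplying $u$ and $t$ by the same constant does not change $A_t^-(u,B_1)$.

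The order $\kappa^{-n}$ lies between those of Le and Mooney. If one admits Aleksandrov's theorem and the area formula, then changing a single lemma gives Mooney's order as well.

\begin{thm}\label{second}
Theorem \ref{main} also holds with $\e=\min\{\kappa^{1-n},1/4\}$.
\end{thm}

By the Bony--Lions maximum principle \cite{Lions}, a function $u\in W^{2,n}(B_1)$ with $a^{ij}u_{ij}\leq 0$ and $\lambda I_n\leq (a^{ij})\leq\Lambda I_n$ a.e.\ satisfies $\Mm(D^2u)\leq 0$ in the viscosity sense. So Theorem \ref{second} contains Le's estimate for strong supersolutions \cite[Theorem 1.5]{Le}. Our aim is simplicity; for the best known exponents, see \cite{NT2}.

The idea of the proof is the following. Suppose $|u|\leq 1$, and let $\Phi_t$ send a point of $G_t$ to the vertex of the paraboloid of opening $t$ that touches $u$ there. The image of $\Phi_t$ covers $B_1$ up to a thin boundary layer, so $\Phi_t$ must gain at least about $|B_1\setminus G_t|$ in volume. But $\Phi_t$ gains very little where $\Theta$ is much smaller than $t$, because its local Lipschitz constant there is close to $1$. This leads to
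\begin{equation}\label{key}
|\{\Theta>t\}|\leq\frac{N-1}{t}\int_{\{\Theta\leq t\}}\Theta\,dx+\frac{2n|B_1|}{\sqrt t},
\end{equation}
with $N=(1+(n-1)\kappa)^n$. This is a linear differential inequality for $\int_{B_1}\min\{\Theta,t\}\,dx$, and integrating it gives $\e=1/N$. In contrast with \cite{M}, we never have to produce new contact points, so no envelope and no iteration appear. Since only a Lipschitz constant is needed, $u$ is never regularized or differentiated.

Several ingredients are borrowed. The vertex map is that of \cite{Cab, Sa}. Our Lipschitz estimate is a two-point version, with an explicit constant, of Caffarelli's $C^{1,1}$ estimate for the convex envelope of a supersolution, and its saddle-shaped test function is modeled on \cite[Lemma 3.3]{CC}; see also \cite{BFM} and \cite[Lemma 3.1]{M}. Mooney already works on the whole ball at the cost of a layer of width about $t^{-1/2}$. The opening is treated as a continuous parameter in \cite{NT2}, within the envelope method, and Savin's comparison of vertices with contact points is integrated over the openings in \cite{HM} for a different problem. What we contribute is the inequality \eqref{key} and its derivation from a Lipschitz bound alone.

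Section \ref{lem_sec} contains the Lipschitz estimate and the resulting measure estimates. Section \ref{pf_sec} derives \eqref{key} and integrates it.

\section{Lipschitz estimate and measure estimates}\label{lem_sec}

In this section $u\in C(B_1)$ satisfies $\Mm(D^2u)\leq 0$ in $B_1$, and
$$K:=1+(n-1)\kappa.$$
The sets $G_a$ increase with $a$. Suppose that $x_k\in G_{a_k}$, $x_k\to x\in B_1$ and $a_k\to a$. The corresponding slopes are bounded because $u$ is bounded near $x$, and passing to the limit in \eqref{touch} along a subsequence gives $x\in G_a$. Hence $G_a=\{\Theta\leq a\}$, this set is closed in $B_1$, and $\Theta$ is a Borel function.

The first lemma is the only place where the proof of Theorem \ref{main} uses the equation. Two touching paraboloids with nearby contact points and very different slopes would form a sharp crease under the graph of $u$, and a supersolution does not allow this.

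\begin{lem}[Lipschitz estimate]\label{lip_lem}
Let $x_1,x_2\in G_a$ have slopes $p_1,p_2$, and let $\rho>0$ satisfy $\overline{B}_\rho(x_i)\subset B_1$ for $i=1,2$. Put $d=|x_1-x_2|$ and $\xi=(p_1+ax_1)-(p_2+ax_2)$. Then
$$\left(1-\frac{Kd^2}{4\rho^2}\right)|\xi|\leq Kad.$$
\end{lem}

\begin{proof}
We may assume $\xi\neq 0$. Let $P_i(z)=u(x_i)+p_i\cdot(z-x_i)-\frac a2|z-x_i|^2$, and set $P=\frac12(P_1+P_2)$ and $\ell=\frac12(P_1-P_2)$. Then $\ell$ is affine with gradient $\xi/2$, and
$$u\geq\max\{P_1,P_2\}=P+|\ell|\quad\text{in } B_1,\quad\text{with equality at $x_1$ and $x_2$}.$$
Since $\ell(x_1)\geq 0\geq\ell(x_2)$, we have $|\ell(x_1)|+|\ell(x_2)|\leq|\xi|d/2$. By symmetry we may assume $|\ell(x_1)|\leq|\xi|d/4$.

Fix $s>|\xi|d/4$ and define
$$U=\{z\in B_\rho(x_1):|\ell(z)|<s\},\qquad \varphi(z)=P(z)+\frac{\ell(z)^2}{2s}-\frac{s}{2\rho^2}|z-x_1|^2.$$
Then $x_1\in U$, and on $\overline U$ we have
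$$u-\varphi\geq\left(|\ell|-\frac{\ell^2}{2s}\right)+\frac{s}{2\rho^2}|z-x_1|^2,\quad\text{with equality at } x_1.$$
The first term increases strictly from $0$ to $s/2$ as $|\ell|$ goes from $0$ to $s$. So does the second as $|z-x_1|$ goes from $0$ to $\rho$. Thus $u-\varphi\geq s/2$ on $\p U$, while $(u-\varphi)(x_1)<s/2$. It follows that $u-\varphi$ has a local minimum in $U$, and so $\Mm(D^2\varphi)\leq 0$.

With $b=a+s/\rho^2$, the eigenvalues of the constant matrix $D^2\varphi=\frac{1}{4s}\xi\otimes\xi-bI_n$ are $\frac{|\xi|^2}{4s}-b$ and, $n-1$ times, $-b$. Therefore $\frac{|\xi|^2}{4s}-b\leq(n-1)\kappa b$, that is,
$$|\xi|^2\leq 4Ks\left(a+\frac{s}{\rho^2}\right).$$
Let $s\downarrow|\xi|d/4$ and divide by $|\xi|$.
\end{proof}

The case $x_1=x_2$ shows that each $x\in G_a$ has exactly one slope $p(x)$. It does not depend on $a$, because \eqref{touch} remains true when $a$ increases. For $t>0$ we can therefore define the \emph{vertex map}
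$$\Phi_t:G_t\to\R^n,\qquad\Phi_t(x)=x+\frac{p(x)}{t}.$$

The next lemma bounds the volume that $\Phi_t$ gains on $G_a$ by a multiple of $a/t$. We use the standard fact that $|f(E)|\leq L^n|E|$ if $E\subset\R^n$ and $f:E\to\R^n$ is $L$-Lipschitz; see \cite[Sections 2.2 and 2.4]{EG}.

\begin{lem}[Measure estimate]\label{meas_lem}
Let $N=K^n$. If $t>0$, $0\leq a\leq t$ and $E\subset G_a$ is a Borel set, then
\begin{equation}\label{meas}
|\Phi_t(E)|\leq\left(1+(N-1)\frac at\right)|E|.
\end{equation}
\end{lem}

\begin{proof}
Fix $K'>K$. By Lemma \ref{lip_lem}, every point of $B_1$ has a neighborhood $V$ such that $x\mapsto p(x)+ax$ is $K'a$-Lipschitz on $G_a\cap V$. On this set the map
$$\Phi_t(x)=\left(1-\frac at\right)x+\frac{p(x)+ax}{t}$$
is $L$-Lipschitz with $L=(1-\frac at)+\frac atK'$. Splitting $E$ into countably many disjoint Borel sets, each contained in such a $V$, we get $|\Phi_t(E)|\leq L^n|E|$. By convexity, $L^n\leq(1-\frac at)+\frac at(K')^n$. Now let $K'\downarrow K$.
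\end{proof}

The last lemma of this section serves only for Theorem \ref{second}. As in \cite{M, NT1}, a power of $\kappa$ is saved because the Hessian of a supersolution has a nonpositive eigenvalue.

\begin{lem}[Refined measure estimate]\label{ref_lem}
Lemma \ref{meas_lem} also holds with $N=\kappa^{n-1}$.
\end{lem}

\begin{proof}
Assume $E\neq\emptyset$, and let $w$ be the supremum of the affine functions lying below $u+\frac a2|\cdot|^2$ in $B_1$. Then $w$ is convex and finite. For $x\in G_a$ we have $w(x)=u(x)+\frac a2|x|^2$, and $p(x)+ax$ is a subgradient of $w$ at $x$. Aleksandrov's theorem \cite[Theorem 14.25]{V} says that for a.e.\ $x$ the function $w$ has a second order Taylor expansion at $x$, with a Hessian $H\geq 0$, and that its subgradients at $z$ equal $Dw(x)+H(z-x)+o(|z-x|)$ as $z\to x$.

Fix such a point $x\in E$ and put $M=H-aI_n$. The differential of $\Phi_t|_E$ at $x$ is $I_n+M/t\geq 0$. For each $\delta>0$, a quadratic polynomial with Hessian $M-\delta I_n$ touches $u$ from below near $x$, so $\Mm(M)\leq 0$. In particular the eigenvalues $\mu_1\leq\dots\leq\mu_n$ of $M$ satisfy $-a\leq\mu_1\leq 0$.

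If $\mu_n\leq 0$, then $\det(I_n+M/t)\leq 1$. If $\mu_n>0$, then
$$\trace M\leq(\kappa-1)\sum_{\mu_i<0}|\mu_i|\leq(\kappa-1)(n-1)a$$
and $0\leq(1+\mu_1/t)(1+\mu_n/t)\leq 1+(\mu_1+\mu_n)/t$. The arithmetic--geometric mean inequality for $n-1$ factors, followed by convexity, gives
$$\det\left(I_n+\frac Mt\right)\leq\left(1+\frac{\trace M}{(n-1)t}\right)^{n-1}\leq\left(1+(\kappa-1)\frac at\right)^{n-1}\leq 1+(\kappa^{n-1}-1)\frac at.$$
By Lemma \ref{lip_lem}, $\Phi_t|_E$ is locally Lipschitz. The area formula \cite[Section 3.3]{EG} therefore yields $|\Phi_t(E)|\leq\int_E\det(I_n+M(x)/t)\,dx$, and the lemma follows.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second}}\label{pf_sec}

\begin{proof}[Proof of Theorem \ref{main}]
The case $u\equiv 0$ is trivial, so by homogeneity we may assume $\sup_{B_1}|u|=1$. Let $N=K^n$. Then $N\geq n^n\geq 4$, so that $\e=1/N\leq 1/4$. For $t>0$, put
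$$m(t)=|A_t^-(u,B_1)|=|B_1|-|G_t|=|\{\Theta>t\}|.$$

\noindent{\it Step 1: The vertices almost fill the ball.} Let $r=2/\sqrt t$ and $|y|<1-r$. The function $u+\frac t2|\cdot-y|^2$ is at most $1$ at $y$ and at least $1$ in $B_1\setminus B_r(y)$. Hence it attains its minimum over $B_1$ at some $x\in\overline B_r(y)\subset B_1$. This says exactly that \eqref{touch} holds with $a=t$ and $p=t(y-x)$. So $x\in G_t$ and $\Phi_t(x)=y$. By Bernoulli's inequality (or trivially, if $r\geq 1$),
\begin{equation}\label{lower}
|\Phi_t(G_t)|\geq\left(1-\frac{2n}{\sqrt t}\right)|B_1|.
\end{equation}

\noindent{\it Step 2: The gain in volume.} Given an integer $k\geq 1$, split $G_t$ into the sets
$$E_j=\{(j-1)t/k<\Theta\leq jt/k\},\qquad j=0,\dots,k.$$
Apply \eqref{meas} to $E_j$ with $a=jt/k$, and note that $a\leq\Theta+t/k$ on $E_j$. Summing over $j$ and letting $k\to\infty$, we obtain
\begin{equation}\label{upper}
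|\Phi_t(G_t)|\leq|G_t|+\frac{N-1}{t}\int_{G_t}\Theta\,dx.
\end{equation}
Together, \eqref{lower} and \eqref{upper} give \eqref{key}.

\smallskip
\noindent{\it Step 3: Integration.} The function
$$F(t):=\int_0^tm(s)\,ds=\int_{B_1}\min\{\Theta,t\}\,dx=t\,m(t)+\int_{G_t}\Theta\,dx$$
is Lipschitz, with $F'=m$ a.e.\ and $F(1)\leq|B_1|$. Substituting $\int_{G_t}\Theta\,dx=F(t)-t\,m(t)$ in \eqref{key} and multiplying by $t/N$ gives
$$t\,m(t)\leq(1-\e)F(t)+2n\e|B_1|\sqrt t.$$
Thus $(t^{\e-1}F)'\leq 2n\e|B_1|\,t^{\e-3/2}$ for a.e.\ $t>0$. Integrating from $1$ and using $\e\leq 1/4$, we find for $t\geq 1$ that
$$t^{\e}m(t)\leq t^{\e-1}F(t)\leq\left(1+\frac{2n\e}{\frac12-\e}\right)|B_1|\leq(2n+1)|B_1|.$$
For $t<1$ we have $t^\e m(t)\leq|B_1|$. This proves \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The preceding proof gives \eqref{decay} with $\e=1/N$ for every $N\geq 4$ for which \eqref{meas} holds. By Lemma \ref{ref_lem}, we may take $N=\max\{\kappa^{n-1},4\}$.
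\end{proof}

\end{document}
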